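\documentclass{article}

\usepackage{fullpage, amsmath, amssymb, amsthm}
\usepackage{xspace}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu\xspace}
\DeclareMathOperator{\agr}{agr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Short Proofs of Unconditional Hardness for Dynamic and Online Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clifford, Gr\o nlund and Larsen proved a threshold lower bound for \Patrascu's Multiphase Problem: in small space, very fast queries force an update time nearly as large as the number of possible queries. Their proof combines a communication lower bound for lopsided set disjointness, a simulation of the data structure by two players, and a two-level hashing protocol. We prove the theorem at full strength by a direct count, using one union bound and the inequality of arithmetic and geometric means. We also derive their other two results, the static and dynamic lower bounds for matrix-vector multiplication, from a single short argument. The dynamic bound now holds even for exponentially small success probability. None of the proofs invokes an earlier lower bound.
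\end{abstract}

\section{Introduction}

Most evidence for the hardness of dynamic problems comes from reductions, and is only as reliable as the conjecture at the start of the reduction. Unconditional lower bounds carry no such risk, but they are scarce and their proofs tend to be long. It is therefore worth finding out how little is needed to prove the ones we have.

Clifford, Gr\o nlund and Larsen~\cite{CGL} gave unconditional bounds for two problems from which many reductions start: \Patrascu's Multiphase Problem~\cite{Pat10} and online matrix-vector multiplication~\cite{HKNS}, the latter over finite fields. Our main purpose is to give an elementary proof of their headline result, the threshold theorem for the Multiphase Problem. We then do the same for their two matrix-vector theorems. The proofs share a plan. A union bound shows that, on a suitable input, \emph{no} small part of the memory says much about the input. An efficient data structure is then shown to have a small part that does.

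\subsection*{Cell probe model}

In the cell probe model~\cite{Yao}, a \emph{memory} assigns $w$ bits of contents to each address in $[2^w]$, where $[N]=\{0,\dots,N-1\}$. An operation accesses the memory by \emph{probes}, each of which reads or writes one cell. What it does next may depend in any way on its argument and on what it has read, and its time is its number of probes. Times are worst case unless we say otherwise. A memory uses \emph{space} $S$ if all but at most $S$ cells are blank, that is, all zero. The addresses in use may depend on the input, and blank cells may be probed.

Logarithms are binary. Inside $\Omega(\cdot)$ and $O(\cdot)$, a logarithm smaller than $1$ is read as $1$.

\subsection*{Previous cell probe lower bounds}

Miltersen et al.~\cite{MNSW} derived static lower bounds from asymmetric communication complexity by their richness method. \Patrascu and Thorup~\cite{PT} strengthened the approach by running many queries at once and naming the probed cells as one set. \Patrascu~\cite{Pat11} showed that many bounds follow from lopsided set disjointness alone, and Wang and Yin~\cite{WY} developed richness arguments for \emph{certificates}, sets of cells that determine the answer to a query. A second line of work uses the cell sampling of Panigrahy et al.~\cite{PTW}. Larsen~\cite{Lar12a,Lar12b} combined it with the chronogram of Fredman and Saks~\cite{FS} to obtain superlogarithmic dynamic bounds. In~\cite{CGL}, the threshold theorem belongs to the first line and the matrix-vector theorems to the second.

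Later work on the Multiphase Problem treats other regimes. Ko and Weinstein~\cite{KW} proved polynomial bounds under a restriction on adaptivity. Ko~\cite{Ko26a,Ko26b} recently proved query bounds of $\Omega((\lg n/\lg(t_uw))^2)$ for $n$ subsets of $[n]$ and time $t_u$ per inserted element. These become constant at polynomial update time, which is the range the threshold theorem addresses. For dynamic matrix-vector multiplication, Bhattacharya et al.~\cite{BHN} obtained amortized bounds by adapting the argument of~\cite{CGL}, including its well-spread update sequences. The proofs in~\cite{CGL} are the simplest earlier ones that we know for the three theorems in their full generality.

\subsection{Our Results}

\paragraph{\Patrascu's Multiphase Problem.}
Phase I turns an \emph{input} $X=(X_1,\dots,X_k)$ of subsets of $[n]$ into a memory of space $S$. Phase II is given a set $Y\subseteq[n]$ and modifies the memory in $t_u$ probes. Phase III is given an index $i$ and decides in $t_q$ probes whether $X_i$ and $Y$ are disjoint. In Section~\ref{sec:multi} we prove Theorem~1 of~\cite{CGL}: for $w^4\le n\le k$, space $kn^{O(1)}$ and query time $o(\lg k/\lg n)$ force update time $k^{1-o(1)}$.

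We keep the key observation of~\cite{CGL}, that $k$ disjointness tests with very small update sets involve only a few distinct updates. As in~\cite{PT,WY}, we regard all cells probed by the tests as one set, and our final count is akin to the rectangle bound for lopsided set disjointness~\cite{MNSW,Pat11}. The saving comes from fixing one input in advance and counting inside its memory. There is then no communication game, no protocol to simulate, no hashing, and no lower bound to import.

\paragraph{Online matrix-vector multiplication.}
Here an $n\times n$ matrix $M$ over a finite field $\F$ is stored in space $S$, and a query $v\in\F^n$ asks for $Mv$. In Section~\ref{sec:online} we prove Theorem~3 of~\cite{CGL}, with the same error probability. We still use cell sampling, but replace the encoding argument by a moment estimate: a fixed function is very unlikely to agree with $v\mapsto Mv$ on many vectors. As a result we never have to describe which queries a sample resolves. Running a query on a partly updated memory, without knowing whether the run is faithful, also appears in Larsen, Weinstein and Yu~\cite{LWY}. Related estimates over many simultaneous queries were used for vector-matrix-vector products over $\F_2$ by Chattopadhyay et al.~\cite{CKLM} and, together with cell sampling, by Natarajan Ramamoorthy and Rashtchian~\cite{NR}.

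\paragraph{Dynamic online matrix-vector multiplication.}
Now $M$ starts as the zero matrix and an update assigns a value to one entry. In Section~\ref{sec:dynamic} we prove Theorem~4 of~\cite{CGL}. We order the updates so that, at every scale, the most recent ones fill a block-diagonal matrix. The static argument then applies to each epoch unchanged, and the well-spread sequences, rank sums and two encoding arguments of~\cite{CGL} are not needed. The required success probability also drops from $2/3$ to $|\F|^{-n/8}$.

\section{The Threshold Bound for the Multiphase Problem}
\label{sec:multi}

As in~\cite{CGL}, the data structures in this section are deterministic.

\begin{theorem}
\label{thm:multi}
Let $w=\Omega(\lg k)$ and $w^4\le n\le k$. If a data structure solves the Multiphase Problem for $k$ subsets of $[n]$ in space $kn^{O(1)}$ with query time $t_q=o(\lg k/\lg n)$, then
\[
t_u\ \ge\ k/n^{O(t_q)}\ =\ k^{1-o(1)}.
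\]
This remains true when Phase II only has to handle sets of size $O(t_q)$, and hence when it only has to handle sets of size $O(\lg k/\lg n)$.
\end{theorem}

A \emph{run} of a memory is a maximal interval of addresses whose cells have the same contents. It is specified by $3w$ bits: its two endpoints and the contents. A memory of space $S$ has at most $2S+1$ runs. We use runs only to allow for arbitrary addresses and probes to blank cells, in the familiar way that two consecutive keys certify the gap between them (see e.g.~\cite{LSS}). If all probes go to addresses in $[S]$, single cells do just as well.

Let $m=2kt_q$. A \emph{fragment} of an input $X$ is a set of at most $m$ runs of the memory that Phase I builds from $X$. For a fragment $F$, let
\[
Z_i(F)=\{y\in[n] : y\notin X'_i \text{ for every input $X'$ that has $F$ as a fragment}\}
\]
be the set of elements that $F$ proves to be absent from the $i$'th set. On some input, no fragment proves more absences than it has bits:

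\begin{lemma}
\label{lem:input}
There is an input $X$ with $|X_1|=\dots=|X_k|=\lceil n/2\rceil$ such that every fragment $F$ of $X$ satisfies $\sum_i|Z_i(F)|\le 3wm$.
\end{lemma}

The lemma is a union bound, given in Section~\ref{sec:input}. We first deduce the theorem.

\begin{proof}[Proof (of Theorem~\ref{thm:multi})]
Let $S\le kn^c$ for a constant integer $c\ge1$. Correctness requires $t_q\ge1$, and for large $k$ the hypotheses give $t_q\le w$ and $n>18^6$. Put $\ell=6(c+1)t_q$. We assume that the data structure is correct for update sets of size at most $\ell$ and that $t_u\le k/n^\ell$, and derive a contradiction. Fix $X$ as in Lemma~\ref{lem:input} and let
\[
T=\prod_{i=1}^k\big([n]\setminus X_i\big)^\ell .
\]
To each fragment $F$ of $X$ associate the \emph{box} $\prod_{i=1}^k Z_i(F)^\ell$.

\emph{The boxes cover $T$.} Take a point of $T$, and let $Y_i$ be the set of entries of its $i$'th $\ell$-tuple. Perform $k$ separate tests, each starting from the Phase I memory of $X$: test $i$ runs Phase II on $Y_i$ and then Phase III on $i$. Every test answers ``disjoint''. There are at most $n^\ell$ distinct sets among the $Y_i$, and tests with the same set make the same probes in Phase II. So the tests together probe at most
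\[
n^\ell t_u+kt_q\le m
\]
distinct addresses. Let $F$ be the fragment of $X$ formed by the runs containing these addresses. If $F$ is also a fragment of $X'$, then the Phase I memories of $X$ and $X'$ agree at all these addresses. Test $i$ therefore proceeds identically on $X'$ and again answers ``disjoint'', so $Y_i\cap X_i'=\emptyset$. Thus $Y_i\subseteq Z_i(F)$ for all $i$, and the point lies in the box of $F$.

\emph{The boxes are too few and too small.} The memory of $X$ has at most $R=3kn^c$ runs, and $m\le R$. So the number of boxes is at most
\[
\sum_{j\le m}\binom Rj\le\left(\frac{eR}{m}\right)^m\le n^{(c+1)m}=n^{k\ell/3}.
\]
By the inequality of arithmetic and geometric means, Lemma~\ref{lem:input}, and $wt_q\le w^2\le\sqrt n$, each box has size
\[
\prod_{i=1}^k|Z_i(F)|^\ell\le\left(\frac{3wm}{k}\right)^{k\ell}=(6wt_q)^{k\ell}\le\big(6\sqrt n\big)^{k\ell}.
\]
The boxes thus cover at most $(6n^{5/6})^{k\ell}$ points. But $|T|=\lfloor n/2\rfloor^{k\ell}\ge(n/3)^{k\ell}$, which is larger because $n>18^6$. This contradiction shows that $t_u>k/n^{6(c+1)t_q}$.
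\end{proof}

\subsection{Choosing the Input (Proof of Lemma~\ref{lem:input})}
\label{sec:input}

Draw $X_1,\dots,X_k$ independently and uniformly among the subsets of $[n]$ of size $\lceil n/2\rceil$. Each $X_i$ avoids a fixed set of $z$ elements with probability $\binom{\lfloor n/2\rfloor}{z}/\binom nz\le2^{-z}$. A fixed $F$ can be a fragment of $X$ only if $X_i$ avoids $Z_i(F)$ for every $i$. If $\sum_i|Z_i(F)|>3wm$, this has probability less than $2^{-3wm}$. Over all inputs there are at most $2^{3wm}$ fragments, since each can be written as a list of $m$ runs, padded with empty intervals. Hence the probability that $X$ has a fragment violating the bound is less than $1$. \qed

\section{Online Matrix-Vector Multiplication}
\label{sec:online}

From here on $q=|\F|$, $w=\Omega(\lg n)$, $n$ is sufficiently large, and data structures may be randomized.

\begin{theorem}
\label{thm:static}
Suppose a data structure stores a matrix $M\in\F^{n\times n}$ in space $S$ and has query time $t$. If it returns $Mv$ with probability at least $q^{-n/4}$, over its coins and uniformly random $M$ and $v$, then
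\[
t=\Omega\left(\min\left\{\frac{n\lg q}{\lg\left(\frac{Sw}{n^2\lg q}\right)},\ \frac{n^2\lg q}{w}\right\}\right).
\]
\end{theorem}

We prove a lemma that will serve for the dynamic problem too. For $d$ dividing $n$, let $\B_d$ be the space of block-diagonal $n\times n$ matrices with $n/d$ blocks of size $d\times d$. Given $\beta\ge2$, put
\begin{equation}
\label{eq:tau}
\Delta_d=\frac{nd\lg q}{256w},\qquad \tau_d=\min\left\{\frac{n\lg q}{8\lg(2\beta)},\ \frac{\Delta_d}{2}\right\}.
\end{equation}

\begin{lemma}
\label{lem:probes}
Let $d\ge32$ divide $n$. Fix a matrix $A$, a memory $\mu_0$ and a deterministic query algorithm. Suppose each $M\in A+\B_d$ has a memory $\mu(M)$ that equals $\mu_0$ outside a set of cells $C(M)\cup D(M)$, where $|C(M)|\le\beta\Delta_d$ and $|D(M)|\le\Delta_d$. Call $v$ \emph{easy} for $M$ if the query $v$, run on $\mu(M)$, returns $Mv$ and probes at most $\tau_d$ cells of $C(M)$. Then for independent uniform $M\in A+\B_d$ and $v\in\F^n$,
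\[
\Pr[v\text{ is easy for }M]\le 2q^{-3n/8}.
\]
\end{lemma}

\begin{proof}[Proof (of Theorem~\ref{thm:static})]
For each setting of the coins, apply Lemma~\ref{lem:probes} with $d=n$, $A=0$, the blank memory as $\mu_0$, the non-blank cells as $C(M)$, $D(M)=\emptyset$ and $\beta=\max\{2,S/\Delta_n\}$. If $t\le\tau_n$, then every correctly answered query is easy, and the success probability is at most $2q^{-3n/8}<q^{-n/4}$. So $t>\tau_n$, which is the stated bound.
\end{proof}

\subsection{Few Queries Are Easy (Proof of Lemma~\ref{lem:probes})}

For a function $g:\F^n\to\F^n$, let $\agr(g,M)$ be the fraction of vectors $v$ with $g(v)=Mv$. We use the following estimate, proved in Section~\ref{sec:agree}.

\begin{lemma}
\label{lem:agree}
Let $d\ge4$ divide $n$. For any fixed $g$ and $A$, and uniform $M\in A+\B_d$,
\[
\Pr\big[\agr(g,M)\ge q^{-n/2}\big]\le q^{-nd/32}.
\]
\end{lemma}

Write $\Delta=\Delta_d$. Call a memory \emph{near} if it differs from $\mu_0$ in at most $2\lfloor\Delta\rfloor$ cells. Each near memory arises from $\mu_0$ by $2\lfloor\Delta\rfloor$ writes, so there are at most $2^{4w\Delta}=q^{nd/64}$ of them. For a near memory $\nu$, let $g_\nu(v)$ be the output of the query $v$ on $\nu$, or $0$ if it outputs no vector. By Lemma~\ref{lem:agree} and a union bound, all but a fraction $q^{-nd/64}\le q^{-n/2}$ of the matrices $M$ satisfy
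\begin{equation}
\label{eq:typical}
\agr(g_\nu,M)<q^{-n/2}\quad\text{for every near memory }\nu.
\end{equation}

Fix such an $M$, and let $\varepsilon$ be the fraction of vectors that are easy for it. Sample a uniformly random set of $\lfloor\Delta\rfloor$ cells of $C(M)$, or take all of $C(M)$ if it has fewer. Form a near memory $\nu$ from $\mu_0$ by copying the sampled cells and the cells of $D(M)$ from $\mu(M)$. Then $\nu$ differs from $\mu(M)$ only in unsampled cells of $C(M)$. On $\mu(M)$, an easy query $v$ probes $j\le\tau_d$ cells of $C(M)$. By~\eqref{eq:tau}, they are all sampled with probability at least
\[
\left(\frac{\lfloor\Delta\rfloor-j+1}{\beta\Delta}\right)^j\ge(2\beta)^{-j}\ge q^{-n/8},
\]
and in that case $g_\nu(v)=Mv$. Hence $\varepsilon q^{-n/8}\le\E_\nu[\agr(g_\nu,M)]$, and~\eqref{eq:typical} gives $\varepsilon<q^{-3n/8}$. Adding the exceptional matrices, the probability of an easy query is at most $q^{-3n/8}+q^{-n/2}\le2q^{-3n/8}$. \qed

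\subsection{Agreement with a Random Matrix (Proof of Lemma~\ref{lem:agree})}
\label{sec:agree}

Replacing $g(v)$ by $g(v)-Av$, we may assume $A=0$. Let $r=\lfloor d/4\rfloor\ge d/8$, and let $v_1,\dots,v_r\in\F^n$ be independent and uniform. For fixed $v_1,\dots,v_r$, the map $M\mapsto(Mv_1,\dots,Mv_r)$ is linear on $\B_d$, so no value is more likely than zero. Therefore
\[
\E_M\big[\agr(g,M)^r\big]=\Pr[Mv_j=g(v_j)\text{ for all }j]\le\Pr[Mv_j=0\text{ for all }j].
\]
The last event is the intersection of $n/d$ independent events, one for each block. Each has the form $Nu_1=\dots=Nu_r=0$, for independent uniform $N\in\F^{d\times d}$ and $u_1,\dots,u_r\in\F^d$. Condition on $u_1,\dots,u_{j-1}$ and on $N$ mapping them to zero. The vector $u_j$ falls in their span with probability at most $q^{j-1-d}$, and otherwise $Nu_j$ is uniform in $\F^d$. So $Nu_j=0$ has conditional probability at most
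\[
q^{j-1-d}+q^{-d}\le q^{r-d}\le q^{-3d/4}.
\]
Multiplying over the $r$ vectors and the $n/d$ blocks gives $\E_M[\agr(g,M)^r]\le q^{-3nr/4}$. By Markov's inequality,
\[
\Pr\big[\agr(g,M)\ge q^{-n/2}\big]\le q^{nr/2-3nr/4}=q^{-nr/4}\le q^{-nd/32},
\]
as claimed. \qed

\section{Dynamic Online Matrix-Vector Multiplication}
\label{sec:dynamic}

\begin{theorem}
\label{thm:dynamic}
Suppose a data structure maintains $M\in\F^{n\times n}$ with update time $t_u$ and query time $t_q$. If, after any $n^2$ updates, it answers any given query correctly with probability at least $q^{-n/8}$, then
\[
t_q=\Omega\left(\min\left\{\frac{n\lg q\,\lg(n/w)}{\lg^2\left(\frac{t_uw}{\lg q}\right)},\ \frac{n^2\lg q}{w}\right\}\right).
\]
In particular, the bound holds for error probability $1/3$.
\end{theorem}

It suffices to prove the bound when $n$ is a power of two and the success probability is at least $q^{-n/4}$. For general $n$, take the power of two $n'$ with $n/2<n'\le n$ and work in the top left $n'\times n'$ submatrix, padding queries with zeros and starting with $n^2-n'^2$ updates that assign zero.

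\paragraph{Hard Distribution.}
Assign an independent uniform value to every entry $(i,j)\in[n]\times[n]$, in decreasing order of the bitwise exclusive or $i\oplus j$, with ties broken in a fixed way. Then ask a uniform query $v$. If $d\le n$ is a power of two, then $i\oplus j<d$ exactly when $\lfloor i/d\rfloor=\lfloor j/d\rfloor$. So the last $nd$ updates fill precisely the diagonal blocks of size $d\times d$.

\paragraph{Chronogram.}
Let $\beta$ be the least power of two that is at least $\max\{2,\,256t_uw/\lg q\}$. We have one \emph{epoch} for each $d\in\{n,n/\beta,n/\beta^2,\dots\}$ with $d\ge32$. Let $D_d$ be the set of cells written during the last $\lfloor nd/\beta\rfloor$ updates, and let $C_d$ be the set of all other cells written during the last $nd$ updates. The sets $C_d$ are pairwise disjoint, and
\[
|C_d|\le ndt_u\le\beta\Delta_d,\qquad |D_d|\le ndt_u/\beta\le\Delta_d .
\]

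Fix an epoch $d$, and condition on the coins and on all but the last $nd$ updates. Let $A$ and $\mu_0$ be the matrix and the memory just before those last updates. The final matrix $M$ is uniform in $A+\B_d$, and it determines the final memory, which equals $\mu_0$ outside $C_d\cup D_d$. By Lemma~\ref{lem:probes}, the probability that the query is correct and probes at most $\tau_d$ cells of $C_d$ is at most $2q^{-3n/8}$.

There are at most $\lg n$ epochs, and $2q^{-3n/8}\lg n<q^{-n/4}$. So with positive probability the query probes more than $\tau_d$ cells of $C_d$ for every $d$ at once. Hence
\[
t_q\ge\sum_d\tau_d .
\]

\paragraph{Summing over Epochs.}
Since $n$ is large, $w\ge32$. If $n\ge w$, there are $1+\lfloor\lg_\beta(n/w)\rfloor$ epochs with $d\ge w$, and by~\eqref{eq:tau} each has $\tau_d\ge n\lg q/(512\lg\beta)$. Thus $t_q=\Omega(n\lg q\,\lg(n/w)/\lg^2\beta)$. If $n<w$, the epoch $d=n$ alone gives $t_q=\Omega(\min\{n\lg q/\lg\beta,\ n^2\lg q/w\})$. As $\lg\beta=O(\lg(t_uw/\lg q))$, Theorem~\ref{thm:dynamic} follows in both cases. \qed

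\medskip
For error probability $1/3$, the query makes at least $\sum_d\tau_d$ probes with probability at least $2/3-q^{-n/4}\ge1/2$. In that case the bound also holds for the expected query time.

\begin{thebibliography}{99}

\bibitem{BHN}
S.~Bhattacharya, M.~Henzinger, and S.~Neumann.
\newblock New amortized cell-probe lower bounds for dynamic problems.
\newblock arXiv:1902.02304, 2019.

\bibitem{CKLM}
A.~Chattopadhyay, M.~Kouck\'y, B.~Loff, and S.~Mukhopadhyay.
\newblock Simulation beats richness: New data-structure lower bounds.
\newblock In {\em STOC}, 2018.

\bibitem{CGL}
R.~Clifford, A.~Gr\o nlund, and K.~G. Larsen.
\newblock New unconditional hardness results for dynamic and online problems.
\newblock In {\em FOCS}, 2015. arXiv:1504.01836.

\bibitem{FS}
M.~Fredman and M.~Saks.
\newblock The cell probe complexity of dynamic data structures.
\newblock In {\em STOC}, pages 345--354, 1989.

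\bibitem{HKNS}
M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak.
\newblock Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture.
\newblock In {\em STOC}, 2015.

\bibitem{Ko26a}
Y.~K. Ko.
\newblock Unconditional Boolean dynamic lower bounds from disjointness.
\newblock arXiv:2610.10904, 2026.

\bibitem{Ko26b}
Y.~K. Ko.
\newblock A tight superlogarithmic cell-probe bound for a dynamic Boolean problem.
\newblock arXiv:2612.38361, 2026.

\bibitem{KW}
Y.~K. Ko and O.~Weinstein.
\newblock An adaptive step toward the multiphase conjecture.
\newblock In {\em FOCS}, 2020. arXiv:1910.13543.

\bibitem{Lar12a}
K.~G. Larsen.
\newblock The cell probe complexity of dynamic range counting.
\newblock In {\em STOC}, pages 85--94, 2012.

\bibitem{Lar12b}
K.~G. Larsen.
\newblock Higher cell probe lower bounds for evaluating polynomials.
\newblock In {\em FOCS}, pages 293--301, 2012.

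\bibitem{LSS}
K.~G. Larsen, J.~L. Starup, and J.~Steensgaard.
\newblock Further unifying the landscape of cell probe lower bounds.
\newblock arXiv:2008.05145, 2020.

\bibitem{LWY}
K.~G. Larsen, O.~Weinstein, and H.~Yu.
\newblock Crossing the logarithmic barrier for dynamic Boolean data structure lower bounds.
\newblock In {\em STOC}, 2018. arXiv:1703.03575.

\bibitem{MNSW}
P.~B. Miltersen, N.~Nisan, S.~Safra, and A.~Wigderson.
\newblock On data structures and asymmetric communication complexity.
\newblock {\em Journal of Computer and System Sciences}, 57(1):37--49, 1998.

\bibitem{NR}
S.~Natarajan Ramamoorthy and C.~Rashtchian.
\newblock Equivalence of systematic linear data structures and matrix rigidity.
\newblock ECCC Report TR19-143, 2019.

\bibitem{PTW}
R.~Panigrahy, K.~Talwar, and U.~Wieder.
\newblock Lower bounds on near neighbor search via metric expansion.
\newblock In {\em FOCS}, pages 805--814, 2010.

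\bibitem{Pat10}
M.~P\u{a}tra\c{s}cu.
\newblock Towards polynomial lower bounds for dynamic problems.
\newblock In {\em STOC}, pages 603--610, 2010.

\bibitem{Pat11}
M.~P\u{a}tra\c{s}cu.
\newblock Unifying the landscape of cell-probe lower bounds.
\newblock {\em SIAM Journal on Computing}, 40(3):827--847, 2011.

\bibitem{PT}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
\newblock Higher lower bounds for near-neighbor and further rich problems.
\newblock {\em SIAM Journal on Computing}, 39(2):730--741, 2010.

\bibitem{WY}
Y.~Wang and Y.~Yin.
\newblock Certificates in data structures.
\newblock In {\em ICALP}, 2014. arXiv:1404.5743.

\bibitem{Yao}
A.~C.-C. Yao.
\newblock Should tables be sorted?
\newblock {\em Journal of the ACM}, 28(3):615--628, 1981.

\end{thebibliography}

\end{document}
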